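\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wtg}{\textsc{wtg}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\fr}{\operatorname{frac}}

\title{A Short Proof that Time-Bounded Weighted Timed Games\\ Are Approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
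The value of a weighted timed game is the least cost at which one player can
force a weighted timed automaton into a goal location. In general it can be
neither computed nor approximated. Vialard and Ouaknine recently showed that it
can be approximated in $4$-\textsc{ExpTime} when plays have bounded duration.

We give a short proof of their theorem, which also lowers the complexity to
\textsc{ExpTime}. We round delays to multiples of $1/N$ and carry each rounding
error over to the next visit of the same location. This changes the value by
$O(1/N)$, however many transitions a play takes. It also follows that value
iteration reaches precision $\epsilon$ in a number of rounds polynomial in
$1/\epsilon$.
\end{abstract}

\section{Introduction}

The timed automata of Alur and Dill~\cite{AD94} describe real-time systems by
means of finitely many locations and finitely many clocks, which transitions can
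test and reset. In a weighted timed game (\wtg), taking a transition has a cost,
waiting in a location has a cost per time unit, and each location belongs to one
of two players. Player $\Min$ wants to reach a goal cheaply, and player $\Max$
opposes her.

The Value problem asks whether the best cost that $\Min$ can guarantee is at
most a given threshold. It is decidable for one clock~\cite{BLMR06,MPR22}. It is
undecidable for three clocks~\cite{BJM15}, and even for two clocks when plays
have bounded duration~\cite{GOVW25}.

One may ask instead for the value up to an error $\epsilon$. Bouyer, Jaziri and
Markey~\cite{BJM15}, and then Busatto-Gaston, Monmege and Reynier~\cite{BMR18},
solved this Approximation problem under restrictions on the weights of cycles.
Guilmant and Ouaknine~\cite{GO24} showed that it is unsolvable in general.
Recently, Vialard and Ouaknine~\cite{VO26} solved it in $4$-\textsc{ExpTime} for
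time-bounded \wtg s with arbitrary integer weights. They prove that the value is
Lipschitz-continuous, relax the guards, and move the transition weights out of
cycles. They then unfold each strongly connected component recursively, one
location of least weight at a time, with a different construction for each
player. The resulting bound on the convergence of value iteration is doubly
exponential in the size of the region game.

We replace these steps by one coupling between the game and a discrete version
of it, which treats all locations and both players alike. We obtain an
\textsc{ExpTime} algorithm (Theorem~\ref{thm:main}) and a polynomial bound on
the convergence of value iteration (Theorem~\ref{thm:rate}). The only outside
result that these two theorems use is the region construction of~\cite{AD94}.

\paragraph*{Structure of the article.}
Section~\ref{sec:grid} shows that discretising delays almost preserves the
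value. Section~\ref{sec:rate} deduces the convergence rate and the algorithm.
The appendices complete the proofs.

\medskip
Several ingredients come from earlier work. Our discrete game is a variant of
the corner-point abstraction~\cite{BBL08} at granularity $1/N$, as
in~\cite{BJM15,BMR18}, and the rounding of timed runs goes back
to~\cite{HMP92}. Copying a delay as far as the guards allow is the mimicking
technique of~\cite{Via25,VO26}. Carrying rounding errors is familiar as error
diffusion, or as sum-up rounding in optimal control~\cite{SBD12}. Its closest
precursor here is the step of~\cite{VO26} that pools the short delays of $\Max$
in a location of least weight. Lemma~\ref{lem:stage} plays the role of the bound
in~\cite{VO26} on resets of upper clocks, and Lemma~\ref{lem:finite} is a variant
of the analysis of finite games in~\cite{BGHM17}. What we add is that one carry
per location controls all locations at once, so that no recursion is needed.

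\section{Definitions}

\subsection{Weighted timed games}

A \emph{guard} over a finite set $\Xc$ of clocks is a conjunction of constraints
$x\bowtie c$, with $x\in\Xc$, $c\in\Nat$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. A
\emph{valuation} is a map $\nu:\Xc\to\mathbb{R}_{\ge0}$. The valuation
$\nu+\delta$ adds $\delta$ to every clock, and $\nu[Y:=0]$ resets the clocks
of~$Y$.

\begin{definition}
A \emph{weighted timed game} $\Gc=(L_\Min,L_\Max,G,\Xc,T,w)$ consists of a finite
set of locations $L=L_\Min\uplus L_\Max$, goal locations $G\subseteq L_\Min$,
clocks $\Xc$, a finite set $T$ of transitions, and integer weights $w$ on
locations and transitions. A transition $t=(\ell,\varphi,Y,\ell')$ has a source
$\ell\notin G$, a guard $\varphi$, a reset set $Y\subseteq\Xc$ and a
target~$\ell'$.
\end{definition}

In a configuration $(\ell,\nu)$, the owner of $\ell$ picks such a transition $t$
and a delay $\delta\ge0$ with $\nu+\delta\models\varphi$. This \emph{move} leads
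to $(\ell',(\nu+\delta)[Y:=0])$ and has weight $\delta\, w(\ell)+w(t)$. A
\emph{run} is a sequence of consecutive moves. Its weight is the sum of their
weights, and its \emph{duration} is the sum of their delays. A \emph{play} is a
maximal run. A \emph{strategy} of a player chooses a move after every finite run
that ends in a non-goal location of that player.

For $k\in\Nat\cup\{\infty\}$, the \emph{$k$-weight} of a play is its weight if it
reaches a goal within $k$ moves, and $+\infty$ otherwise. Put
\[
\Val^k_\Gc(c)=\inf_{\sigma\text{ strategy of }\Min}\
\sup\{\text{$k$-weight of }\rho : \rho\text{ a play from $c$ consistent with }\sigma\}.
\]
The \emph{value} is $\Val_\Gc=\Val^\infty_\Gc$.

We fix an initial configuration $c_0=(\ell_0,\nu_0)$, and assume as usual that
every reachable non-goal configuration has a move. The game is
\emph{time-bounded} if, for some $\Tc\in\Nat$, every run from $c_0$ has duration
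at most $\Tc$. The number of moves is not restricted.

\begin{definition}[Approximation problem]
The input is $\Gc$, a rational $c_0$ and a rational $\epsilon>0$, with all
numbers in binary. The output is $\Val_\Gc(c_0)$ if this is $\pm\infty$, and
otherwise a rational within $\epsilon$ of it.
\end{definition}

Throughout, $\Gc$ has time bound $\Tc$, and
\[
m=|L|,\qquad d=|\Xc|,\qquad \omega=\max\bigl(1,\max_{\ell}|w(\ell)|\bigr),\qquad
W=\max_{t}|w(t)|.
\]

\subsection{Min-cost reachability games}

A \emph{min-cost reachability game}~\cite{BGHM17} is a finite directed graph
whose edges, also called moves, have rational weights. Parallel edges are
allowed. Each vertex belongs to $\Min$ or $\Max$, and the vertices without a move
are the goals. Plays, strategies and $\Val^k$ are defined as above.

\subsection{Region construction}

We add to $\Gc$ a clock $z$ that starts at $0$ and is never tested or reset. From
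now on, valuations include $z$. Two valuations lie in the same \emph{region} if
they satisfy the same constraints $x\bowtie c$ and $x-y\bowtie c$ with $c\in\Z$.
Thus a region fixes the integer parts of the clocks, the order of their
fractional parts, and which of these are zero. We write $\bar r$ for the closure
of a region~$r$.

The vertices of the \emph{region graph} $\Rc$ are the pairs $(\ell,r)$ that
contain a configuration reachable from $c_0$. An \emph{edge} $e=(t,r')$ from
$(\ell,r)$ consists of a transition $t=(\ell,\varphi,Y,\ell')$ and a region $r'$
that satisfies $\varphi$ and contains $\nu+\delta$ for some $\nu\in r$ and
$\delta\ge0$. It leads to $(\ell',r'[Y:=0])$. By~\cite{AD94}, \emph{every}
$\nu\in r$ then has a delay $\delta\ge 0$ with $\nu+\delta\in r'$. We call these
delays \emph{legal} for $e$ in $\Gc$.

A reachable value of a clock $x$ lies in $[0,\Tc]$ or in $\nu_0(x)+[0,\Tc]$. So
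the number $n$ of vertices of $\Rc$ satisfies
\begin{equation}\label{eq:n}
n\le m\,(d+1)!\,2^{d+1}\,(2\Tc+2)^{d+1}.
\end{equation}
For an edge $e$ as above, let $a_x$ and $b_x$ be the floor and the ceiling of the
clock $x$ on $r'$. For $\nu\in\bar r$ put
\[
I_e(\nu)=\Bigl[\ \max\bigl(0,\ \max_x\,(a_x-\nu(x))\bigr),\ \ \min_x\,(b_x-\nu(x))\ \Bigr].
\]

\begin{lemma}\label{lem:interval}
If $\nu\in r$, the legal delays form a dense subset of $I_e(\nu)$. If
$\nu\in\bar r$, then $I_e(\nu)$ is non-empty, and $(\nu+\delta)[Y:=0]$ lies in
the closure of $r'[Y:=0]$ for every $\delta\in I_e(\nu)$.
\end{lemma}

\begin{proof}
The region $r'$ is defined by the difference constraints of $r$, which waiting
preserves, together with $a_x<x<b_x$ or $a_x=x=b_x$ for each $x$. The closure of
a non-empty set defined by linear constraints is obtained by making them
non-strict. Applied to the legal delays, this gives the first claim. Applied to
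$r$ and $r'$, it gives $\nu+\delta\in\overline{r'}$. Finally, the endpoints of
$I_e(\nu)$ and the reset map are continuous.
\end{proof}

\subsection{Value iteration algorithm}

In either kind of game, \emph{value iteration}~\cite{ABM04} starts from the
function $V_0$ equal to $0$ on goals and $+\infty$ elsewhere. It keeps the value
$0$ on goals, and otherwise sets
\begin{equation}\label{eq:vi}
V_{k+1}(u)=\inf\ \text{(resp.\ $\sup$)}\ \{\,g+V_k(u') : u\to u'\text{ is a move of weight }g\,\}
\end{equation}
when $u$ belongs to $\Min$ (resp.\ $\Max$). By induction $V_k=\Val^k$, so
$V_k\ge V_{k+1}\ge\Val$. The function $\Val^k_\Gc$ is called $\mathsf{opt}_k$
in~\cite{VO26}.

\section{Discretising delays in bounded time}\label{sec:grid}

Fix an integer $N\ge1$ and let $h=1/N$.

\begin{definition}[Grid game]
The min-cost reachability game $\Gc_N$ has as vertices the triples
$(\ell,r,\mu)$, where $(\ell,r)$ is a vertex of $\Rc$ and $\mu\in\bar r$ has
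coordinates in $h\Z$. Owners and goals are those of $\ell$. For each edge
$e=(t,r')$ from $(\ell,r)$, with $t=(\ell,\varphi,Y,\ell')$, the \emph{legal}
delays are the $\delta\in I_e(\mu)\cap h\Z$. Each gives a move of weight
$\delta\,w(\ell)+w(t)$ to $(\ell',\,r'[Y:=0],\,(\mu+\delta)[Y:=0])$.

The initial vertex is $v_0=(\ell_0,r_0,\mu_0)$, where $r_0$ is the region of
$\nu_0$, and $\mu_0$ is $\nu_0$ rounded down to multiples of $h$.
\end{definition}

Rounding down is monotone and commutes with adding integers, so
$\mu_0\in\overline{r_0}$. The endpoints of $I_e(\mu)$ lie in $h\Z$, so by
Lemma~\ref{lem:interval} every edge has a legal delay. Since $z\le\Tc$ at all
vertices, runs of $\Gc_N$ also have duration at most $\Tc$. Put
\[
P=(d+1)(\Tc+1),\qquad C=96\,m\,\omega\,P^2 .
\]

\begin{theorem}[Discretisation]\label{thm:grid}
For every $k\in\Nat\cup\{\infty\}$, the quantities $\Val^k_\Gc(c_0)$ and
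$\Val^k_{\Gc_N}(v_0)$ are either the same infinity, or both finite and at most
$C/N$ apart.
\end{theorem}

\begin{proof}[Proof idea]
We play the two games side by side, and answer each move in one game by the same
edge in the other. The answer copies the delay as far as the guards allow. It
then rounds up or down, so that the rounding errors \emph{at the current
location} always sum to less than $h$ in absolute value. While the guards do not
interfere, the two runs spend nearly the same total time in each location, and so
have nearly the same weight.

Apart from fewer than $P$ moves, the only constraint that can interfere is a
deadline, and the deadline changes fewer than $P$ times. Once a run meets its
deadline, both runs have almost no time left until it changes. The full proof is
in Appendix~\ref{app:grid}.
\end{proof}

\section{Convergence speed of value iteration}\label{sec:rate}

\begin{lemma}[Finite games]\label{lem:finite}
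Let $\Mc$ be a min-cost reachability game with weights in $\frac1N\Z$. Suppose
that every path visits at most $\Lambda$ distinct vertices, and that every simple
path has weight in $[-B,B]$, where $B\in\Nat$. Let $K=\Lambda(3BN+2)$. Then for
every vertex $v$,
\[
\Val_\Mc(v)=\begin{cases}\Val^K_\Mc(v)&\text{if }\Val^K_\Mc(v)\ge-B,\\
-\infty&\text{otherwise.}\end{cases}
\]
If $\Mc$ has no cycle of negative weight, then $\Val_\Mc=\Val^\Lambda_\Mc$.
\end{lemma}

\begin{proof}[Proof idea]
An improvement in round $k$ is caused by an improvement at a successor in round
$k-1$. Tracing these causes gives a path with $k$ vertices, on which no vertex
can recur too often. See Appendix~\ref{app:rate}.
\end{proof}

Along a path of $\Gc_N$, the clock $z$ takes at most $N\Tc+1$ values. While $z$
is constant, the valuation changes only when a positive clock is reset, hence at
most $d$ times. So Lemma~\ref{lem:finite} applies to $\Gc_N$ with
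\begin{equation}\label{eq:K}
\Lambda=n(d+1)(N\Tc+1),\qquad B=\Lambda W+\omega\Tc,\qquad K=\Lambda(3BN+2).
\end{equation}

\begin{theorem}[Convergence rate]\label{thm:rate}
Let $\Gc$ be a time-bounded \wtg\ with $\Val_\Gc(c_0)$ finite. Let $\epsilon>0$
and $N=\lceil 2C/\epsilon\rceil$, and define $\Lambda$ and $K$
by~\eqref{eq:K}. Then
\[
\Val_\Gc(c_0)\le\Val^K_\Gc(c_0)\le\Val_\Gc(c_0)+\epsilon .
\]
If only transitions that enter a goal have non-zero weight, the same holds with
$\Lambda$ in place of $K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:grid}, $\Val_{\Gc_N}(v_0)$ is finite. So
Theorem~\ref{thm:grid} and Lemma~\ref{lem:finite} give
\[
\Val^K_\Gc(c_0)\le\Val^K_{\Gc_N}(v_0)+\tfrac CN=\Val_{\Gc_N}(v_0)+\tfrac CN
\le\Val_\Gc(c_0)+\tfrac{2C}N .
\]
For the last claim, cycles of $\Gc_N$ have duration $0$ because $z$ is never
reset. Under the extra hypothesis they therefore have weight $0$.
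\end{proof}

The bound $K$ is polynomial in $n,m,d,\Tc,\omega,W$ and cubic in $1/\epsilon$. It
is the same for all $\nu_0$ in a region. The last claim concerns transition
weights normalised as in~\cite{VO26}. There our bound is linear in $1/\epsilon$,
whereas theirs has degree $2^s-1$ for a normalised game with $s$ locations.

\subsection{Complexity}

The time bound need not be part of the input, by the following routine fact,
proved in Appendix~\ref{app:rate}.

\begin{lemma}\label{lem:time}
Let $M\ge1$ be an integer bounding the constants in the guards, and let
$R=m\,(d+1)!\,2^{d+1}(2M+2)^{d+1}$. If $\Gc$ is time-bounded, then $(R+1)(M+1)$
is a time bound.
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Approximation Algorithm}
\begin{description}\setlength{\itemsep}{0pt}
\item[Input:] A time-bounded \wtg\ $\Gc$, a configuration $c_0$ and a precision $\epsilon$.
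\item[Step 1:] Take $\Tc$ from Lemma~\ref{lem:time}, and let $N=\lceil C/\epsilon\rceil$.
\item[Step 2:] Build $\Rc$ and $\Gc_N$, and compute $B$ and $K$ from~\eqref{eq:K}.
\item[Step 3:] Run $K$ rounds of value iteration on $\Gc_N$. Return $V_K(v_0)$ if
it is at least $-B$, and $-\infty$ otherwise.
\end{description}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
The Approximation problem for time-bounded \wtg s is solvable in
\textsc{ExpTime}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite} the algorithm returns $\Val_{\Gc_N}(v_0)$, which is a
correct answer by Theorem~\ref{thm:grid}. The numbers $\Tc$, $n$, $N$ and $K$ are
at most exponential in the size of the input, by Lemma~\ref{lem:time},
\eqref{eq:n} and~\eqref{eq:K}. A region lies in a unit cube, so $\Gc_N$ has at
most $n(N+1)^{d+1}$ vertices, which is also exponential. Each vertex has at most
$N\Tc+1$ moves per edge of $\Rc$. All finite numbers computed are multiples of
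$1/N$ of at most exponential magnitude.
\end{proof}

\begin{remark}
The problem is also \textsc{ExpTime}-hard. In a countdown game, player~1
repeatedly picks a positive duration $k$ available at the current state $s$, and
player~2 picks an edge $(s,k,s')$. Deciding whether player~1 can force the
durations to sum to exactly a given $c$ is \textsc{ExpTime}-complete~\cite{JLS08}.
Following the use of two clocks in that paper, let $\Min$ move from $s$ to
$(s,k)$ under the guard $x=k\wedge y\le c$, resetting $x$. Let $\Max$ move on to
$s'$ under the guard $x=0$. From $s$, let $\Min$ enter the goal with weight $1$
if $x=0$, and with weight $0$ if also $y=c$. All other weights are $0$. From the
zero valuation this game has time bound $c$. Its value is $0$ if player~1 wins,
and $1$ otherwise.
\end{remark}

\section*{Conclusion}

A time-bounded \wtg\ is approximated within $O(1/N)$ by a finite game with time
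step $1/N$, at every horizon $k$. This gives both an optimal complexity bound for
the Approximation problem and a polynomial convergence rate for value iteration.
Our coupling needs the time bound in order to count deadlines. It therefore does
not settle the question, highlighted in~\cite{VO26}, of approximating \wtg s with
non-negative weights and unbounded duration.

\appendix

\section{Proofs of Section~\ref{sec:grid}}\label{app:grid}

\subsection{Deadlines}

Call a clock $x\in\Xc$ \emph{young} if $\fr(x)\le\fr(z)$, and \emph{old}
otherwise. The \emph{stage} of a vertex of $\Rc$ is
\[
(d+1)\lfloor z\rfloor+(\text{number of young clocks})\ \in\ \{0,\dots,P-1\}.
\]
An edge, or a move along it, is \emph{quiet} if it does not change the stage. A
\emph{block} of a path is a maximal sequence of consecutive quiet edges.

\begin{lemma}\label{lem:stage}
A path of $\Rc$ has at most $P-1$ non-quiet edges, and hence at most $P$ blocks.
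For each block there are a clock $y$, not reset in the block, and an integer $c$
such that each edge $e$ of the block satisfies either $I_e(\nu)=\{0\}$ for all
$\nu$, or $I_e(\nu)=[0,c-\nu(y)]$ for all~$\nu$.
\end{lemma}

\begin{proof}
Consider a move of $\Gc$. If it increases $\lfloor z\rfloor$, it increases the
stage. Otherwise, young clocks do not reach their next integer and stay young,
while an old clock that reaches its next integer or is reset becomes young. So
the stage never decreases, which proves the first claim. Moreover, in a quiet
move no clock reaches its next integer and no old clock is reset.

Among $z$ and the old clocks, let $y$ have the largest fractional part at the
start of the block, and let $c=\lfloor y\rfloor+1$. Throughout the block, $y$ is
not reset, keeps its integer part, and has the largest fractional part of all
clocks.

Let $e$ be an edge of the block, with source region $r$. For every $x$, the
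integer part of $x$ on $r$ is $a_x$. Hence
$0\le\nu(x)-a_x\le\nu(y)-a_y$ on $r$, and so also on $\bar r$. If $b_x=a_x$ for
some $x$, then $I_e(\nu)=\{0\}$. Otherwise $b_x=a_x+1$ for all $x$, and
$I_e(\nu)=[0,c-\nu(y)]$.
\end{proof}

\subsection{The coupling}

We build a run of $\Gc$ from $c_0$ and a run of $\Gc_N$ from $v_0$ along the same
path of $\Rc$. For each location $\ell$, one of the two runs is designated once
and for all as the \emph{leader} at $\ell$, and the other as the \emph{follower}.
Each location has a \emph{carry} $\gamma_\ell\in(-h,h)$, initially $0$.

At $\ell$, the leader makes an arbitrary move, with edge $e$ and delay $\delta$.
The follower takes the same edge, and chooses its delay as follows.
\begin{enumerate}
\item Let $\delta^*$ be the point nearest to $\delta$ in the follower's interval
$I_e$. The move is \emph{clipped} if $\delta^*\ne\delta$.
\item Play a legal delay $\delta'$ with $|\delta'-\delta^*|<h$ and
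$|\gamma_\ell+\delta'-\delta^*|<h$. Add $\delta'-\delta^*$ to $\gamma_\ell$.
\end{enumerate}
Such a $\delta'$ exists. In $\Gc$, legal delays are dense in $I_e$, so we take
one close enough to $\delta^*$. In $\Gc_N$, we round $\delta^*$ to $h\Z$, down if
$\gamma_\ell\ge0$ and up otherwise. The result stays in $I_e$, whose endpoints
lie in $h\Z$.

\begin{lemma}\label{lem:coupling}
The weights of two finite runs coupled in this way differ by at most $Ch$.
\end{lemma}

\begin{proof}
After $i$ moves, let $\nu_i,\tau_i$ be the valuation and the elapsed time in
$\Gc$, and let $\mu_i,\tau'_i$ be those in $\Gc_N$. Define the \emph{lag}
$\lambda_i=\tau_i-\tau'_i$, put $E_i=\max(h,|\lambda_0|,\dots,|\lambda_i|)$, and
let $E$ be the final value of $E_i$.

For each clock $x$, the difference between $\tau_i-\nu_i(x)$ and
$\tau'_i-\mu_i(x)$ is the lag at the last reset of $x$, or $\mu_0(x)-\nu_0(x)$ if
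there was no reset. Therefore
\begin{equation}\label{eq:birth}
\bigl|(\tau_i-\nu_i(x))-(\tau'_i-\mu_i(x))\bigr|\le E_i .
\end{equation}

Single out the non-quiet moves, and the first clipped move of each block that has
one. By Lemma~\ref{lem:stage}, this cuts the runs into at most $4P-1$ segments of
the three kinds below. For a segment starting after $i$ moves, we bound the
growth of $E_i$ and the difference in weight. The two runs take the same
transitions, so only delays contribute to that difference.

\medskip\noindent\emph{(a) A single move.}
Let $e$ be its edge. By~\eqref{eq:birth} and the definition of $I_e$, the
\emph{windows} $\tau_i+I_e(\nu_i)$ and $\tau'_i+I_e(\mu_i)$ have corresponding
endpoints at most $E_i$ apart. The leader moves at some time $\theta$ in its
window, so $J=[\theta-E_i,\theta+E_i]$ meets the follower's window. By copying the
delay, the follower would move at time $\theta\pm\lambda_i\in J$. The nearest
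point of its window is then also in $J$. Step~2 shifts this point by less than
$h$, so $E_{i+1}\le E_i+h$. The two delays differ by
$|\lambda_{i+1}-\lambda_i|\le2E$, so the weights differ by at most $2\omega E$.

\medskip\noindent\emph{(b) A sequence of unclipped moves.}
Over any prefix of the sequence, the times that the two runs spend in a location
$\ell$ differ by the change in $\gamma_\ell$, hence by less than $2h$. Summing
over $\ell$, we see that $E_i$ grows by at most $2mh$, and that the weights
differ by at most $2m\omega h$.

\medskip\noindent\emph{(c) The rest of a block after a clipped move.}
Take $y$ and $c$ from Lemma~\ref{lem:stage}. The \emph{deadlines}
\[
D=\tau_i+c-\nu_i(y),\qquad D'=\tau'_i+c-\mu_i(y)
\]
are constant during the block, and neither run passes its own. Also
$|D-D'|\le E_i$ by~\eqref{eq:birth}. Both intervals of the clipped move start at
$0$, and they are not both $\{0\}$. So its $\delta^*$ is the follower's right
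endpoint $c-y$, and the follower ends within $h$ of its deadline.

Say that this is the run of $\Gc$; the other case is symmetric. At each step $j$
of the segment, $D-h<\tau_i\le\tau_j\le D$ and $\tau'_i\le\tau'_j\le D'$. Hence
\[
D-D'-h<\lambda_j<\lambda_i+h ,
\]
and $E_i$ grows by at most $h$. The segment lasts less than $h$ in $\Gc$, and
therefore less than $h+2E$ in $\Gc_N$. So the weights differ by at most
$\omega(2h+2E)$.

\medskip
Each segment increases $E_i$ by at most $2mh$, so
$E\le h+(4P-1)\,2mh\le 8mPh$. Each segment therefore contributes at most
$3\omega\cdot 8mPh$ to the difference in weight. The total is at most
$4P\cdot 24\,m\omega Ph=Ch$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}

Let $\mathcal A$ be one of the games $\Gc$ and $\Gc_N$, let $\mathcal A'$ be the
other, and let $\sigma$ be a strategy of $\Min$ in $\mathcal A$. She plays in
$\mathcal A'$ while maintaining a coupled run of $\mathcal A$. At her own
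locations, the run of $\mathcal A$ leads according to $\sigma$, and she plays the
follower's answer in $\mathcal A'$. At the locations of $\Max$, his move in
$\mathcal A'$ leads, and she appends the follower's answer to the run of
$\mathcal A$.

The run of $\mathcal A$ is consistent with $\sigma$. The two runs follow the same
path, so they reach a goal after the same number of moves or not at all. If they
do, their weights differ by at most $Ch$, by Lemma~\ref{lem:coupling}. Taking the
infimum over $\sigma$ gives $\Val^k_{\mathcal A'}\le\Val^k_{\mathcal A}+Ch$ at
the initial positions. Exchanging the two games gives the reverse inequality.
\qed

\section{Proofs of Section~\ref{sec:rate}}\label{app:rate}

\subsection{Proof of Lemma~\ref{lem:finite}}

Write $V_k=\Val^k_\Mc$ and $V=\Val_\Mc$. By K\"onig's lemma, a strategy that
forces a goal does so within a bounded number of moves. So $V_k$ decreases to
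$V$, and $V$ is a fixed point of~\eqref{eq:vi}.

\medskip\noindent\emph{If $V_k(u)$ is finite, then $V_k(u)\le B$.}
Indeed, $\Min$ can ensure that the least $j$ for which $V_j$ is finite at the
current vertex decreases with every move. She then reaches a goal within $k$
moves, along a simple path.

\medskip\noindent\emph{If $V(v)$ is finite, then $V(v)\ge-B$.}
Restrict $\Max$ to moves that maximise $g+V(u')$. Then every remaining move of
either player satisfies $V(u)\le g+V(u')$, so every path from $v$ to a goal has
weight at least $V(v)$. Such a path contains no negative cycle, since the cycle
could be repeated. It thus weighs at least as much as some simple path, and
$\Max$ secures $-B$.

\medskip
This settles the case $V_K(v)<-B$. For the other case, say that $u$ \emph{drops}
at $j$ if $V_j(u)<V_{j-1}(u)$. Suppose that $u$ drops at $j+1\ge2$. Choose a move
$u\to u'$, of weight $g$, that attains $V_{j+1}(u)$ in~\eqref{eq:vi} if $u$
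belongs to $\Min$, and attains $V_j(u)$ if $u$ belongs to $\Max$. In both cases
\[
g+V_j(u')\le V_{j+1}(u)<V_j(u)\le g+V_{j-1}(u'),
\]
so $u'$ drops at $j$. Hence, if $v$ drops at $k$, there is a path
$v=u_k\to\dots\to u_1$ on which $u_j$ drops at $j$. For $i\ge j$, the weight
$g_{ij}$ of the stretch from $u_i$ to $u_j$ satisfies
\begin{equation}\label{eq:chain}
g_{ij}+V_j(u_j)\le V_i(u_i),\qquad V_{i-1}(u_i)\le g_{ij}+V_{j-1}(u_j).
\end{equation}
If $u_i=u_j=u$ with $i>j$, then
\begin{equation}\label{eq:repeat}
V_i(u)<V_{i-1}(u)\le V_j(u)<V_{j-1}(u),
\end{equation}
so $g_{ij}<0$ by the first inequality of~\eqref{eq:chain}. Thus every closed
stretch of the path is negative. If $\Mc$ has no negative cycle, the path is
simple and $k\le\Lambda$, which proves the last claim of the lemma. In general,
cutting out closed stretches shows that $g_{kj}\le B$ for all $j$.

Now suppose that $V_K(v)\ge-B$ and that $v$ drops at some $k>K$. Take the least
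such $k$, so that $V_{k-1}(v)\ge-B$. The second inequality of~\eqref{eq:chain}
gives $V_{j-1}(u_j)\ge-2B$. So $V_{j-1}(u_j)$ is $+\infty$ or a multiple of $1/N$
in $[-2B,B]$, which leaves $3BN+2$ possibilities. By~\eqref{eq:repeat}, different
occurrences of the same vertex use different possibilities. Hence
$k\le\Lambda(3BN+2)=K$, a contradiction. So $v$ never drops after round $K$, and
$V(v)=V_K(v)$. \qed

\subsection{Proof of Lemma~\ref{lem:time}}

A delay greater than $M$ could be replaced by any longer one, so all delays in
runs from $c_0$ are at most $M$. In place of $z$, add a clock $u$ that starts at
$0$ and is reset by exactly those transitions taken when $u\ge1$. The classical
region graph of this automaton, with maximal constant $M$, has at most $R$
vertices, and each of its paths from the initial vertex is followed by a
run~\cite{AD94}.

If a run reset $u$ more than $R$ times, two of these resets would lead to the
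same vertex. The cycle between them could be repeated at will, and each
repetition takes at least one time unit. This contradicts time-boundedness. So
the resets of $u$ cut a run into at most $R+1$ pieces, each of duration at most
$M+1$. \qed

\end{document}
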